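# Confidence intervals for Sequential Monte Carlo smoothing over exponentially long horizons: a complex weight approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online assessment of the Monte Carlo error of smoothed additive functionals. With $N$ particles and $t$ observations, standard particle smoothers have a standard deviation of order $\sqrt{t/N}$ and a bias of order $t/N$. Even the exact variance therefore gives invalid confidence intervals once $t\gg N$. We introduce a one-pass smoother, of linear cost in $N$, whose weights are multiplied by random complex numbers. Up to the horizon $t=e^{cN}$, its real part has exponentially small bias and its imaginary part estimates the variance. This yields confidence intervals from a single run which are asymptotically exact, uniformly over these horizons, without strong mixing. Under strong mixing, the method can recycle an ordinary bootstrap filter run, and it estimates the asymptotic variance of the Forward Filtering Backward Smoothing algorithm at nearly linear cost. A lower bound shows that the exponential horizon is optimal.

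## 1. Introduction

Sequential Monte Carlo (SMC) methods approximate the posterior distributions of a hidden Markov model by weighted random samples, called particles. Many quantities of interest are smoothed expectations of additive functionals. Examples are filtering and marginal smoothing means, the score, and the statistics of the Expectation Maximization algorithm. They can be computed online by the Forward Filtering Backward Smoothing (FFBS) algorithm [7, 8] or by its linear-cost versions such as PaRIS [10, 11]. One would like the same run to provide an error bar that remains reliable on long data records.

For the filter, single-run variance estimators based on the particle genealogy were introduced in [2, 3], stabilized by lags in [4, 5] and recently extended in [6]. Janati El Idrissi, Le Corff and Petetin [1] replaced the genealogy by backward weights and obtained the first estimator of the asymptotic variance of the FFBS. Their estimator propagates $N\times N$ matrices and is consistent for each fixed $t$. They leave the dependence on $t$ open.

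On long records, the variance is only part of the problem. The bias of the FFBS is of order $t/N$, whereas its standard deviation is of order $\sqrt{t/N}$ [7, 9]. An interval built on the variance alone then requires $N\gg t$ (Example 3.2). Particle Gibbs iterations reduce the bias [12] and couplings remove it [13, 14], but both need repeated passes over the stored record.

Our main contribution is a one-pass algorithm that handles the bias and the variance together. Up to $t=e^{cN}$, its bias is exponentially small and its root mean square error is $O(\sqrt{t/N})$ (Theorem 4.2). On the same range it gives asymptotically exact confidence intervals (Theorem 4.3). The number of particles needed for a valid error bar thus drops from $N\gg t$ to order $\log t$. The assumptions allow non-compact state spaces.

We then return to the problem posed in [1]. Under strong mixing, we estimate the FFBS variance from an unmodified bootstrap run, with a non-asymptotic bound that is uniform over $t\le e^{cN}$ (Theorem 5.1). Finally, we show that no algorithm which evaluates each potential $N$ times can do better than an exponential horizon (Theorem 6.1).

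The construction starts from a random factorization of the matrix used in [1], and several of its ingredients have precedents. Stefanski [15] added imaginary Gaussian noise to estimate functions of a normal mean without bias. Random roots of unity are used to cancel repeated indices in counting sketches [16]. Student calibration with few replicates is the principle of the cheap bootstrap [17]. Weighting against a mixture of parents comes from marginal particle filters [18, 19]; see also [11].

Section 3 sets up the model and recalls the FFBS. Section 4 presents the algorithm and the main theorems, Section 5 treats the FFBS, and Section 6 gives the lower bound. Longer proofs are in the appendix.

## 2. Notations

We write $[N]=\{1,\dots,N\}$, $|f|_\infty=\sup|f|$, and $|u|_1=\sum_i|u^i|$ for $u\in\mathbb C^N$. For a complex measure $\mu$, we set $\mu(f)=\int f\,d\mu$. Its total variation measure is $|\mu|$, and $\|\mu\|_{\rm TV}=|\mu|(1)$. A kernel $L$ acts on functions by $Lf$ and on measures by $\mu L$. A measure with a density with respect to the reference measure $\nu$ is identified with that density. The $\mathbf L_p$ norm of a random variable $Z$ is $\|Z\|_p$.

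## 3. Sequential Monte Carlo

### 3.1. Definitions

Let $\nu$ be a $\sigma$-finite measure on $(\mathsf X,\mathcal X)$. For $s\ge0$, let $m_s(x,y)$ be a Markov transition density and $g_s$ a potential, where $m_0(x,y)$ does not depend on $x$. The joint smoothing distribution is
$$
\phi_{0:t|t}(dx_{0:t})\propto\prod_{s=0}^t m_s(x_{s-1},x_s)\,g_s(x_s)\,\nu(dx_s).
$$
Its last marginal $\phi_t$ is the filter, and $\eta_t(y)=\phi_{t-1}(m_t(\cdot,y))$ is the predictive density. We set $\phi_{-1}=\delta_{x_*}$ for an arbitrary point $x_*$.

The constants in the following assumptions do not depend on $s$.

**(A1)** $0<m_s\le\sigma_+$.

**(A2)** $0<g_s\le G_\infty\,\nu(g_s)<\infty$. We write $\pi_s=g_s\nu/\nu(g_s)$.

**(A3)** For every $\epsilon>0$ there are $\sigma(\epsilon)>0$ and sets $K_s$, with $K_{-1}=\mathsf X$, such that for all $s\ge 0$, $\pi_s(K_s)\ge1-\epsilon$ and $m_s\ge\sigma(\epsilon)$ on $K_{s-1}\times K_s$.

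The usual strong mixing condition implies (A3). It is used only in Section 5.

**(A4)** $m_s\ge\sigma_->0$.

**Example 3.1.** The stochastic volatility model studied numerically in [1] is $X_s=\varphi X_{s-1}+\sigma U_s$, $Y_s=\beta e^{X_s/2}V_s$, with standard Gaussian noises and Gaussian $X_0$. Here $g_s$ is proportional to the function $z\mapsto\exp(-z/2-e^{-z}/2)$ translated by $\log(Y_s^2/\beta^2)$. If $|Y_s|$ stays in a compact subset of $(0,\infty)$, then (A1)–(A3) hold with $K_s$ a large interval. Assumption (A4) fails.

We wish to estimate
$$
S_t=\phi_{0:t|t}(h_{0:t}),\qquad h_{0:t}=\sum_{s=0}^t h_s(x_{s-1},x_s),
$$
where the $h_s$ are real and $h_0$ depends only on $x_0$. We assume given positive numbers $w_s$ such that
$$
|h_s|_\infty\le w_s,\qquad w_s\le(1+|s-k|)\,w_k\quad\text{for all }s,k. \tag{3.1}
$$
We set $w_{-1}=w_0$ and $\|w\|_t=(\sum_{s=0}^tw_s^2)^{1/2}$.

When all $|h_s|_\infty\le1$, take $w\equiv1$, so that $\|w\|_t=\sqrt{t+1}$. For marginal smoothing at time $\ell$, including filtering, only $h_\ell$ is nonzero. The choice $w_s=|h_\ell|_\infty/(1+|s-\ell|)$ then keeps $\|w\|_t$ bounded in $t$ and $\ell$.

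Asymptotic variances are expressed through the signed measures
$$
\Psi_{s,t}(f)=\operatorname{Cov}_{\phi_{0:t|t}}\big(h_{0:t},f(X_s)\big),\qquad \dot\phi_s=\Psi_{s,s},\qquad\dot\phi_{-1}=0 .
$$

### 3.2. Particle filter and FFBS

The bootstrap filter starts from $\xi^i_{-1}=x_*$ and $W^i_{-1}=1/N$. At time $s$, it draws $\xi_s^{1:N}$ independently from $\sum_iW^i_{s-1}m_s(\xi^i_{s-1},\cdot)$ and sets $W^j_s\propto g_s(\xi_s^j)$. We write $\phi_s^N=\sum_jW_s^j\delta_{\xi_s^j}$, and $\mathcal F_s^N$ for the history of the filter. The backward weights are the probabilities
$$
\beta_s(j,i)\propto W^i_{s-1}m_s(\xi^i_{s-1},\xi^j_s),\qquad i\in[N].
$$
The FFBS estimate $S_t^{\rm FFBS}$ is the mean of $h_{0:t}$ along the index chain that starts from $W_t$ and moves backward with $\beta_t,\dots,\beta_1$. For fixed $t$, $\sqrt N(S_t^{\rm FFBS}-S_t)$ is asymptotically centred normal [8] with variance
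$$
\mathcal V_t^{\rm FFBS}=\sum_{s=0}^t\nu\big(\Psi_{s,t}^2/\eta_s\big). \tag{3.2}
$$

### 3.3. Variance estimation and the bias of the FFBS

The estimators of [1] rest on the probability that two backward trajectories are disjoint. With $\mathcal T_{-1}\equiv1$, it satisfies
$$
\mathcal T_s(j,k)=\mathbb 1_{j\ne k}\sum_{i,i'}\beta_s(j,i)\beta_s(k,i')\,\mathcal T_{s-1}(i,i'). \tag{3.3}
$$
The next example shows that estimating (3.2) is not enough on long records.

**Example 3.2.** Let $\nu$ be Lebesgue measure on $[0,1]$. Take $m_s\equiv1$, $h_s(x,y)=\mathbb 1_{y\le1/2}$ and $g_s(y)=1+\mathbb 1_{y\le1/2}$. Then $S_t=2(t+1)/3$ and $\mathcal V_t^{\rm FFBS}=16(t+1)/81$.

The estimate $S_t^{\rm FFBS}$ is a sum of $t+1$ independent copies of $2K/(N+K)$, where $K\sim{\rm Bin}(N,1/2)$. By Taylor expansion, each copy has mean $2/3-4/(27N)+o(1/N)$ and variance $O(1/N)$. Chebyshev's inequality then shows that, for any fixed $z$, the coverage of $S_t^{\rm FFBS}\pm z(\mathcal V_t^{\rm FFBS}/N)^{1/2}$ tends to zero when $N\to\infty$ and $t/N\to\infty$.

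## 4. Smoothing and variance estimation with complex weights

### 4.1. Complex multipliers

A *multiplier* is a random variable $r=2e^{\mathrm i\theta}$, where $\theta$ has density $(1+\cos\theta)/(2\pi)$ on $[0,2\pi)$. Its law is invariant under conjugation, and
$$
\mathbb E r=1,\qquad \mathbb E r^k=0\ \ (k\ge2),\qquad \mathbb E(\operatorname{Re}r)^2=\mathbb E(\operatorname{Im}r)^2=2. \tag{4.1}
$$
Independent multipliers satisfy $\mathbb E[r^jr^k]=\mathbb 1_{j\ne k}$. Define $z_{-1}\equiv1$ and $z_s^j=r_s^j\sum_i\beta_s(j,i)z^i_{s-1}$. By induction and (3.3),
$$
\mathbb E[z_s^jz_s^k\mid\mathcal F_s^N]=\mathcal T_s(j,k).
$$
One random vector can therefore stand in for the matrix of [1]. Multipliers also cancel repeated indices of every higher order, and this removes the bias.

**Lemma 4.1.** *Let $(X^j,Y^j)_{j\in[N]}$ be i.i.d. bounded complex pairs with $\mathbb EX^1=0$. Let $r^{1:N}$ be independent multipliers, independent of the pairs. Set $\bar X=N^{-1}\sum_jr^jX^j$ and $\bar Y=N^{-1}\sum_jr^jY^j$. Then $\mathbb E[\bar XP(\bar Y)]=0$ for every polynomial $P$.*

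*Proof.* Expand $\bar X\bar Y^k$ and group the factors of each monomial by index. The index carrying $X$ contributes $\mathbb E[r^{1+n}]\,\mathbb E[X^1(Y^1)^n]$ for some $n\ge0$. The second factor vanishes if $n=0$, and the first vanishes if $n\ge1$. ∎

Near $1$, the function $1/y$ is exponentially close to a polynomial of degree proportional to $N$. When $\mathbb EY^1=1$, the self-normalized ratio $\bar X/\bar Y$ is thus almost exactly centred. The difficulty in the sequential setting is that a product of $t$ multipliers has modulus $2^t$. We will show that averaging over a bounded number of parents cancels this growth.

### 4.2. The online algorithm

The algorithm uses $N$ particles, $M$ parents per particle, and $B\ge1$ *replicates* of the weights. Replicate $b$ carries complex filter weights $u_s^{b}$, complex weights $\dot u_s^{b}$ approximating $\dot\phi_s$, and a scalar $\hat S_s^b$. Initially $\xi^i_{-1}=x_*$, $u_{-1}^{b,i}=1/N$, $\dot u_{-1}^{b,i}=0$ and $\hat S^b_{-1}=0$.

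**Algorithm 1** (step $s\ge0$).

1. Define probabilities $p^i\propto\sum_{b=1}^B\big(|u^{b,i}_{s-1}|+|\dot u^{b,i}_{s-1}|/w_{s-1}\big)$.

2. Independently for each $j\in[N]$, draw $I_1,\dots,I_M$ i.i.d. from $p$. Draw $\xi_s^j$ from the density $\hat q=M^{-1}\sum_km_s(\xi^{I_k}_{s-1},\cdot)$ and set $\ell^j=1/\hat q(\xi_s^j)$.

3. For each replicate (we omit $b$) and each $j$, use the indices drawn for $j$ to compute
$$
\begin{pmatrix}a^j\\ \dot a^j\end{pmatrix}
=\frac{g_s(\xi_s^j)\,\ell^j}{M}\sum_{k=1}^M\frac{m_s(\xi_{s-1}^{I_k},\xi_s^j)}{p^{I_k}}
\begin{pmatrix}u^{I_k}_{s-1}\\ \dot u^{I_k}_{s-1}+u^{I_k}_{s-1}h_s(\xi^{I_k}_{s-1},\xi^j_s)\end{pmatrix}.
$$

4. For each replicate, draw fresh independent multipliers $r_s^{1:N}$. With $D=\sum_jr_s^ja^j$ and $d_s=D^{-1}\sum_jr_s^j\dot a^j$, set
$$
u_s^j=\frac{r_s^ja^j}{D},\qquad \dot u_s^j=\frac{r_s^j(\dot a^j-d_sa^j)}{D},\qquad \hat S_s=\hat S_{s-1}+d_s.
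$$
If $D=0$, set instead $u_s^j=1/N$, $\dot u_s^j=0$ and $d_s=0$.

A step takes $O(BMN)$ operations, $O(BN+M)$ memory and $N$ evaluations of $g_s$. Since $|S_t|\le\sum_{s\le t}w_s$, we discard impossible outputs by setting $\Theta_t^b=\hat S_t^b\,\mathbb 1\{|\hat S_t^b|\le2\sum_{s=0}^tw_s\}$. The point estimator and the variance estimator are
$$
S_t^N=\frac1B\sum_{b=1}^B\operatorname{Re}\Theta_t^b,\qquad
\mathcal V_t^N=\frac N{2B}\sum_{b=1}^B(\operatorname{Im}\Theta_t^b)^2. \tag{4.2}
$$

### 4.3. Bias, variance and confidence intervals

**Theorem 4.2.** *Assume (A1)–(A3) and (3.1). There are constants $c,C,M_0>0$, depending only on $B$ and on the constants in (A1)–(A3), such that for all $N\ge1$, $M\ge M_0$ and $t\le e^{cN}$,*
$$
\big|\mathbb E S_t^N-S_t\big|\le Ce^{-cN}\|w\|_t,\qquad \big\|S_t^N-S_t\big\|_2\le C\,\|w\|_t/\sqrt N .
$$

Here $M$ and $B$ are fixed, so the cost is linear in $N$. For $w\equiv1$, an error $o(\sqrt t)$, which is below the statistical scale of a score, is reached with $O(\log t)$ particles. In Example 3.2, the FFBS needs $N\gg\sqrt t$ for the same accuracy.

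The limiting sampling densities and the variance of Algorithm 1 are
$$
\bar q_s(y)=\frac{(\phi_{s-1}+|\dot\phi_{s-1}|/w_{s-1})(m_s(\cdot,y))}{1+\|\dot\phi_{s-1}\|_{\rm TV}/w_{s-1}},\qquad
\mathcal V_t=\sum_{s=0}^t\nu\big(\Psi_{s,t}^2/\bar q_s\big). \tag{4.3}
$$

**Theorem 4.3.** *In the setting of Theorem 4.2, the following hold.*

*(i) For $M\ge M_0$ and $t\le e^{cN}$,*
$$
\big|N\,\mathbb E(S_t^N-S_t)^2-(1+B^{-1})\mathcal V_t\big|+\big|\mathbb E\mathcal V_t^N-\mathcal V_t\big|\le C\big(N^{-1/4}+M^{-1/4}\big)\|w\|_t^2 .
$$

*(ii) Fix $B$ and $v>0$, and let $N,M\to\infty$ at arbitrary rates. The model, the functional and $t\le e^{cN}$ may vary with $N$, provided that the constants in (A1)–(A3) are fixed and $\mathcal V_t\ge v\|w\|_t^2$. Then*
$$
\left(\frac{\sqrt N\,(S_t^N-S_t)}{\sqrt{(1+B^{-1})\mathcal V_t}},\ \frac{\mathcal V_t^N}{\mathcal V_t}\right)\Longrightarrow\big(Z,\ \chi_B^2/B\big),
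$$
*where $Z$ is standard normal and the two components are independent.*

*In particular, if $\tau$ is the $1-\gamma/2$ quantile of Student's law with $B$ degrees of freedom, the coverage of*
$$
S_t^N\pm\tau\sqrt{(1+B^{-1})\,\mathcal V_t^N/N} \tag{4.4}
$$
*tends to $1-\gamma$, uniformly over these models, functionals and horizons.*

**Remark 4.4.** Little asymptotic efficiency is lost. By (3.2) and (4.3), $\mathcal V_t\le\mathcal V_t^{\rm FFBS}\max_{s<t}(1+\|\dot\phi_s\|_{\rm TV}/w_s)$. By Lemma A.2, replacing $w$ by $\lambda w$ with $\lambda\ge1$ makes this factor at most $1+C/\lambda$.

The lower bound on $\mathcal V_t$ excludes degenerate functionals. If each $h_s$ depends only on $x_s$, then $\operatorname{Var}_{\phi_{0:t|t}}(h_{0:t})=\sum_s\Psi_{s,t}(h_s)\le\|w\|_t\mathcal V_t^{1/2}$. The condition therefore holds whenever this posterior variance is at least $\sqrt v\,\|w\|_t^2$.

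**Remark 4.5.** The algorithm uses no lag and no mixing constant. The threshold $M_0$ depends on the model, but any diverging choice of $M$ eventually exceeds it. We have not optimized $c$ and $M_0$, and we report no numerical experiments. The results do not cover unbounded $h_s$ or, in Example 3.1, observation records that leave every compact set.

## 5. Application to the FFBS

Algorithm 1 modifies the resampling probabilities. Under (A4), the bootstrap filter can instead be left untouched and its samples recycled, as required in [1].

**Algorithm 2** (step $s\ge0$). Take $\xi_s^{1:N}$ from the bootstrap filter. Then, independently for each replicate:

1. Define $p^i\propto|u^i_{s-1}|+|\dot u^i_{s-1}|/w_{s-1}$.

2. Independently for each $j$, draw $I_{1:M}$ i.i.d. from $p$ and, independently, $J_{1:M}$ i.i.d. from $\beta_s(j,\cdot)$. Set $\ell^j=M^{-1}\sum_k1/m_s(\xi^{J_k}_{s-1},\xi_s^j)$.

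3. Apply steps 3 and 4 of Algorithm 1.

The estimators are again given by (4.2). As in PaRIS, each $J_k$ is drawn by rejection from $W_{s-1}$, with acceptance probability at least $\sigma_-/\sigma_+$. The expected cost per step is $O(BMN)$.

**Theorem 5.1.** *Assume (A1), (A2), (A4) and (3.1). Theorems 4.2 and 4.3 hold for Algorithm 2, with $\mathcal V_t$ replaced by $\mathcal V_t^{\rm FFBS}$ and with $c,C,M_0$ independent of $B$. Moreover, for all $B\ge1$, $M\ge M_0$ and $t\le e^{cN}$,*
$$
\mathbb E\big|\mathcal V_t^N-\mathcal V_t^{\rm FFBS}\big|\le C\big(B^{-1/2}+M^{-1/2}+N^{-1/2}\big)\|w\|_t^2 .
$$

Letting $B$ and $M$ diverge arbitrarily slowly gives a nonnegative estimator of the FFBS variance at nearly linear cost. For nondegenerate functionals, its relative error vanishes uniformly over $t\le e^{cN}$. The same run also estimates the bias of the FFBS, because the mean of $S_t^{\rm FFBS}-S_t^N$ equals that bias up to $Ce^{-cN}\|w\|_t$.

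## 6. Optimality of the exponential horizon

Take $\mathsf X,\nu,m_s,h_s$ as in Example 3.2, and let $\mathcal P$ be the class of all sequences of potentials with values in $\{1,2\}$. Assumptions (A1)–(A4) hold uniformly on $\mathcal P$. By Remark 4.4, so does the nondegeneracy condition with $w\equiv1$.

A procedure has *budget $N$* if it accesses each $g_s$ through at most $N$ evaluations. It may be randomized, adaptive and offline, and its computing time is unrestricted. Algorithms 1 and 2 have budget $N$.

**Theorem 6.1.** *Let $n=t+1$.*

*(i) Every integrable estimator of $S_t$ with budget $N$ has absolute bias at least $n\,16^{-(N+1)}/2$ for some element of $\mathcal P$.*

*(ii) Let $n\ge16^{4(N+1)}$. Suppose that an interval with budget $N$ covers $S_t$ with probability at least $1-\gamma$ throughout $\mathcal P$. Then, for some element of $\mathcal P$, its length is at least $n^{3/4}/2$ with probability at least $1-2\gamma-n^{-1/2}$.*

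The intervals (4.4) have length of order $\sqrt{n/N}$. Hence order $\log t$ particles are both necessary and sufficient for valid confidence intervals at the Monte Carlo scale.

## Appendix A. Proofs

The constants $c,C$ may change from line to line and depend only on the quantities listed in Theorem 4.2. We use the sub-Gaussian norm $\|\cdot\|_\star$ recalled in Appendix B. By (3.1), for every $\rho<1$ we have $\sum_k\rho^{|s-k|}w_k\le C_\rho w_s$.

### A.1. Preliminaries

The results stated in this subsection are proved in Section A.6.

**The exact recursions.** Set
$$
L_s(x,dy)=m_s(x,y)g_s(y)\nu(dy),\qquad \dot L_s(x,dy)=h_s(x,y)L_s(x,dy),
$$
and $L_{k,s}=L_{k+1}\cdots L_s$, with $L_{s,s}$ the identity.

**Lemma A.1.** *We have $\eta_s(g_s)\ge c\,\nu(g_s)$. If the potentials are scaled so that $\eta_s(g_s)=1$, there is $\rho\in(0,1)$ such that, for $-1\le k\le s$ and bounded $f$,*
$$
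|L_{k,s}f|_\infty\le C|f|_\infty,\qquad |L_{k,s}f|_\infty\le C\rho^{s-k}|f|_\infty\ \text{ if }\phi_s(f)=0 .
$$

Scaling $g_s$ changes neither the targets nor the algorithms, so we assume that $\eta_s(g_s)=1$. Then $\phi_{s-1}L_s=\phi_s$ and $|g_s|_\infty+\nu(g_s)\le C$. Fix $t$ and define
$$
H_s=L_{s,t}1,\qquad \dot H_t=0,\qquad \dot H_{s-1}=L_s\dot H_s+\dot L_sH_s .
$$
We have $|H_s|_\infty\le C$ and $\phi_s(H_s)=1$.

**Lemma A.2.** *With $S_{-1}=0$, we have $|S_s-S_{s-1}|\le Cw_s$ and $\|\dot\phi_s\|_{\rm TV}\le C_*w_s$ for a constant $C_*$. After each $h_s$ is replaced by $h_s-(S_s-S_{s-1})$, we also have $|\dot H_s|_\infty\le Cw_s$.*

We make this replacement from now on, so that $S_s=0$ for all $s$ and $|h_s|_\infty\le Cw_s$. It does not change the particles, the weights or $\Psi_{s,t}$. As long as no denominator $D$ vanishes, it does not change the error $\hat S_t-S_t$ either. The truncation defining $\Theta_t$ always refers to the original functional. Splitting $h_{0:t}$ at time $s$ now gives
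$$
\dot\phi_s=\dot\phi_{s-1}L_s+\phi_{s-1}\dot L_s,\qquad
\Psi_{s,t}=\dot\phi_sH_s+\phi_s\dot H_s,\qquad
\dot\phi_s(H_s)+\phi_s(\dot H_s)=0. \tag{A.1}
$$
The last identity also holds for $s=-1$.

**One step of the algorithm.** Let $\mathcal G_s$ be generated by all draws up to time $s$. For each replicate, define
$$
\mu_s=\sum_ju_s^j\delta_{\xi_s^j},\qquad \mathsf A_s=\frac1N\sum_jr_s^ja^j\delta_{\xi_s^j},\qquad e_s=\mu_s-\phi_s .
$$
Define $\dot\mu_s$, $\dot{\mathsf A}_s$ and $\dot e_s=\dot\mu_s-\dot\phi_s$ in the same way from $\dot u_s$ and $\dot a$. Both $e_s$ and $\dot e_s$ have total mass zero, and they vanish for $s=-1$. When $D\neq0$, step 4 reads
$$
d_s=\frac{\dot{\mathsf A}_s(1)}{\mathsf A_s(1)},\qquad \mu_s=\frac{\mathsf A_s}{\mathsf A_s(1)},\qquad \dot\mu_s=\frac{\dot{\mathsf A}_s-\dot{\mathsf A}_s(1)\mu_s}{\mathsf A_s(1)}. \tag{A.2}
$$
Let $\alpha_s=\mu_{s-1}L_s$ and $\dot\alpha_s=\dot\mu_{s-1}L_s+\mu_{s-1}\dot L_s$. Let $\mathsf m=\sum_b(|u^b_{s-1}|_1+|\dot u^b_{s-1}|_1/w_{s-1})$.

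**Lemma A.3.** *In Algorithm 1, given $\mathcal G_{s-1}$, the triples $(\xi_s^j,a^j,\dot a^j)$ of each replicate are i.i.d. Writing $q_s$ for the conditional density of $\xi_s^j$, there is a constant $C_0$ such that:*

* **(P1)** *$\mathbb E[(a^j,\dot a^j)\mid\mathcal G_{s-1},\xi_s^j=y]=(\alpha_s(y),\dot\alpha_s(y))/q_s(y)$;*
* **(P2)** *$|a^j|+|\dot a^j|/w_s\le C_0\mathsf m$;*
* **(P3)** *$\mathbb E\big[\,|a^j-\frac{\alpha_s}{q_s}(\xi_s^j)|+w_s^{-1}|\dot a^j-\frac{\dot\alpha_s}{q_s}(\xi^j_s)|\ \big|\ \mathcal G_{s-1}\big]\le C_0\mathsf m/\sqrt M$.*

**Stability of the complex weights.** Put $\epsilon_0=\min(1/10,1-\sqrt\rho)$, $\Lambda=19+14C_*$ and $M_0=(2C_0B\Lambda)^2$. Let $\mathsf E_{-1}$ be the sure event. Let $\mathsf E_s$ be the event that, for all $0\le k\le s$ and all replicates,
$$
|\mathsf A_k(1)-1|\le\epsilon_0,\qquad|\mathsf A_k(H_k)-1|\le\epsilon_0,\qquad |u_k|_1+|\dot u_k|_1/w_k\le\Lambda .
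$$

**Proposition A.4.** *Suppose that the conclusions of Lemma A.3 hold and that $M\ge M_0$. For $0\le s\le t$, $|f|_\infty\le1$ and $y\in\mathsf X$,*
$$
\|\mathbb 1_{\mathsf E_s}e_s(f)\|_\star+w_s^{-1}\|\mathbb 1_{\mathsf E_s}\dot e_s(f)\|_\star\le CN^{-1/2}, \tag{A.3}
$$
$$
\|\mathbb 1_{\mathsf E_{s-1}}(\alpha_s-\phi_s)(y)\|_\star+w_s^{-1}\|\mathbb 1_{\mathsf E_{s-1}}(\dot\alpha_s-\dot\phi_s)(y)\|_\star\le Cg_s(y)N^{-1/2}, \tag{A.4}
$$
$$
\|\mathbb 1_{\mathsf E_{s-1}}(\mathsf A_s-\phi_s)(f)\|_\star+w_s^{-1}\|\mathbb 1_{\mathsf E_{s-1}}(\dot{\mathsf A}_s-\dot\phi_s)(f)\|_\star\le CN^{-1/2}. \tag{A.5}
$$
*Moreover, $\mathbb P(\mathsf E_t^c)\le C(t+1)e^{-cN}$. The only properties of the multiplier law needed here are $|r|\le2$ and $\mathbb Er=1$.*

### A.2. Proof of Theorem 4.2

We fix a replicate and use the classical decomposition into local errors [21]. Lemma 4.1 will turn these errors into martingale differences, up to exponentially small terms.

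On $\mathsf E_s$, the number $\mu_s(H_s)=\mathsf A_s(H_s)/\mathsf A_s(1)$ has modulus at least $9/11$. Also $\mu_{-1}(H_{-1})=1$. On $\mathsf E_s$ we may therefore define
$$
\vartheta_s=\frac{\dot\mu_s(H_s)+\mu_s(\dot H_s)}{\mu_s(H_s)}=\frac{\dot e_s(H_s)+e_s(\dot H_s)}{\mu_s(H_s)}, \tag{A.6}
$$
where the second equality uses (A.1). We have $|\vartheta_s|\le Cw_s$ and $\vartheta_{-1}=\vartheta_t=0$. On $\mathsf E_{s-1}$, set
$$
X_s^j=\frac{(\dot a^j-\vartheta_{s-1}a^j)H_s(\xi_s^j)+a^j\dot H_s(\xi^j_s)}{\mu_{s-1}(H_{s-1})},\qquad
Y_s^j=\frac{a^jH_s(\xi_s^j)}{\mu_{s-1}(H_{s-1})}. \tag{A.7}
$$
Outside $\mathsf E_{s-1}$, set $X_s^j=0$ and $Y_s^j=1$.

Given $\mathcal G_{s-1}$, these pairs are i.i.d. By (P2), $|X_s^j|\le Cw_s$ and $|Y_s^j|\le C$. By (P1) and the recursions for $H_s$ and $\dot H_s$, their conditional means are $0$ and $1$. Define $\bar X_s$ and $\bar Y_s$ as in Lemma 4.1. Then (B.1) gives
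$$
\|\bar X_s\|_\star\le Cw_sN^{-1/2},\qquad\|\bar Y_s-1\|_\star\le CN^{-1/2}. \tag{A.8}
$$

On $\mathsf E_t$, (A.2) gives $d_s+\vartheta_s=\{\dot{\mathsf A}_s(H_s)+\mathsf A_s(\dot H_s)\}/\mathsf A_s(H_s)$. Hence $d_s+\vartheta_s-\vartheta_{s-1}=\bar X_s/\bar Y_s$, and summing over $s$,
$$
\hat S_t-S_t=\sum_{s=0}^t\bar X_s/\bar Y_s\qquad\text{on }\mathsf E_t. \tag{A.9}
$$
On the same event $\bar Y_s=\mathsf A_s(H_s)/\mu_{s-1}(H_{s-1})$, so that $|\bar Y_s-1|\le(3\epsilon_0+\epsilon_0^2)/(1-\epsilon_0)<1/2$.

Write $\bar w=\sum_{s=0}^tw_s$. By (A.8) and (A.9), $\|\mathbb 1_{\mathsf E_t}(\hat S_t-S_t)\|_\star\le C\bar wN^{-1/2}$. Let $\mathsf E=\mathsf E_t\cap\{|\hat S_t-S_t|\le\bar w\}$. No truncation occurs on $\mathsf E$. By Proposition A.4 and (B.2), there is $c_0>0$ such that
$$
\mathbb P(\mathsf E^c)\le C(t+1)e^{-c_0N},\qquad\mathbb P(|\bar Y_s-1|>1/2)\le Ce^{-c_0N}.
$$

Let $R\ge2$ be a constant bounding every $|1-\bar Y_s|$. Define
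$$
n=\Big\lceil\frac{c_0N}{4\log R}\Big\rceil,\qquad P(y)=\sum_{k=0}^{n-1}(1-y)^k,\qquad\Delta_s=\bar X_sP(\bar Y_s).
$$
By Lemma 4.1, $\mathbb E[\Delta_s\mid\mathcal G_{s-1}]=0$ exactly. We always have $|P(\bar Y_s)|\le R^n\le Re^{c_0N/4}$. When $|y-1|\le1/2$, we have $|P(y)-1|\le2|y-1|$ and $|P(y)-1/y|\le2^{1-n}$. It follows that
$$
\|\Delta_s-\bar X_s\|_2\le2\|\bar X_s\|_4\|\bar Y_s-1\|_4+Cw_se^{-c_0N/4}\le Cw_s/N. \tag{A.10}
$$

Now use (A.9) on $\mathsf E$, and the bound $|\Theta_t-S_t|\le3\bar w$ outside $\mathsf E$. This gives
$$
\Big\|\Theta_t-S_t-\sum_s\Delta_s\Big\|_2\le C\bar w\big(2^{-n}+\sqrt{t+1}\,e^{-c_0N/4}\big)\le C(t+1)e^{-c_1N}\|w\|_t
$$
for some $c_1\in(0,c_0/4]$. Take $c=c_1/2$. For $t\le e^{cN}$ we obtain
$$
\Big\|\Theta_t-S_t-\sum_s\Delta_s\Big\|_2\le Ce^{-cN}\|w\|_t,\qquad\mathbb P(\mathsf E_t^c)\le Ce^{-cN}. \tag{A.11}
$$

The $\Delta_s$ are centred and orthogonal, and $\|\Delta_s\|_2\le Cw_sN^{-1/2}$ by (A.8) and (A.10). Both bounds of the theorem therefore hold for each $\Theta_t^b$. Taking real parts and averaging over $b$ completes the proof. ∎

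### A.3. Proof of Theorem 4.3

We first prove a linearization that also serves for Theorem 5.1. Throughout, $M\ge M_0$ and $t\le e^{cN}$.

**Lemma A.5.** *Suppose that the conclusions of Lemma A.3 hold. Let $\bar q_s$ be deterministic probability densities and let $\varepsilon\in[N^{-1/2},2]$. Assume that, for $s\le t$:*

* **(L1)** *$\phi_s+|\dot\phi_s|/w_s\le Cg_s\bar q_s$;*
* **(L2)** *$\mathbb E\,\nu(g_s|q_s-\bar q_s|)\le C\varepsilon$;*
* **(L3)** *$\|\mathbb 1_{\mathsf E_{s-1}}(a^j-\frac{\phi_s}{\bar q_s}(\xi_s^j))\|_2+w_s^{-1}\|\mathbb 1_{\mathsf E_{s-1}}(\dot a^j-\frac{\dot\phi_s}{\bar q_s}(\xi_s^j))\|_2\le C\varepsilon$.*

*Set $\psi_s=\Psi_{s,t}/\bar q_s$, $\tilde\psi_s=\psi_s-q_s(\psi_s)$ and $\Gamma^b=N^{-1/2}\sum_{s,j}r_s^{b,j}\tilde\psi_s(\xi^j_s)$. Then $|\tilde\psi_s|_\infty\le Cw_s$, and*
$$
\big\|\sqrt N(\Theta_t^b-S_t)-\Gamma^b\big\|_2\le C\varepsilon\|w\|_t,\qquad
\mathbb E\Big|\sum_sq_s(\tilde\psi_s^2)-\sum_s\bar q_s(\psi_s^2)\Big|\le C\varepsilon\|w\|_t^2. \tag{A.12}
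$$

*Proof.* By (A.1) and (L1), $|\psi_s|\le Cw_sg_s$ and $\bar q_s(\psi_s)=0$. Hence $|q_s(\tilde\psi_s^2)-\bar q_s(\psi_s^2)|\le Cw_s^2\,\nu(g_s|q_s-\bar q_s|)$. The second bound follows from (L2).

By (A.3) and (A.6), the variables $\mu_{s-1}(H_{s-1})-1$ and $\vartheta_{s-1}/w_s$, restricted to $\mathsf E_{s-1}$, have $\mathbf L_2$ norms at most $CN^{-1/2}$. Insert these bounds and (L3) into (A.7), and use (A.11) for the complementary event. This gives $\|X_s^j-\psi_s(\xi_s^j)\|_2\le C\varepsilon w_s$.

The variables $X_s^j-\tilde\psi_s(\xi_s^j)$ are the conditionally centred versions of these differences, and they are conditionally independent in $j$. Together with (A.10), this yields
$$
\Big\|\sqrt N\Delta_s-N^{-1/2}\sum_jr_s^j\tilde\psi_s(\xi_s^j)\Big\|_2\le C\varepsilon w_s .
$$
The variables inside this norm are martingale differences in $s$. Their orthogonality and (A.11) give the first bound. ∎

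**Verification of (L1)–(L3) for Algorithm 1.** Take $\bar q_s$ from (4.3). Condition (L1) follows from the first identity in (A.1), from $|h_s|_\infty\le Cw_s$, and from $\|\dot\phi_{s-1}\|_{\rm TV}\le C_*w_{s-1}$.

Let $\varepsilon_1=N^{-1/2}+M^{-1/2}$, and write $U\approx U'$ when $\mathbb E[\mathbb 1_{\mathsf E_s}|U-U'|]\le C\varepsilon_1$. By (A.5), $\mathsf A_s(1)\approx1$ and $d_s/w_s\approx0$. For $|f|_\infty\le1$, the bounds (B.1), (P2), (P3) and (A.4) then give
$$
\sum_j|u^j_s|f(\xi^j_s)=\frac{2\sum_j|a^j|f(\xi_s^j)}{N|\mathsf A_s(1)|}\approx2|\alpha_s|(f)\approx2\phi_s(f),
$$
$$
\sum_j\frac{|\dot u^j_s|}{w_s}f(\xi^j_s)=\frac{2\sum_j|\dot a^j-d_sa^j|f(\xi_s^j)}{Nw_s|\mathsf A_s(1)|}\approx\frac{2|\dot\alpha_s|(f)}{w_s}\approx\frac{2|\dot\phi_s|(f)}{w_s}.
$$
Add these relations, sum over the replicates, and divide by the same expression for $f=1$, which is at least $B$. With $f=m_{s+1}(\cdot,y)/\sigma_+$ we obtain $q_{s+1}(y)\approx\bar q_{s+1}(y)$, uniformly in $y$. We also have $q_0=\bar q_0$, $\nu(g_s)\le C$ and $\mathbb P(\mathsf E_t^c)\le Ce^{-cN}$. Hence (L2) holds with $\varepsilon_1$ in place of $\varepsilon$.

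On $\mathsf E_{s-1}$, (P3) and (L1) give
$$
\mathbb E\Big[\big|a^j-\tfrac{\phi_s}{\bar q_s}(\xi_s^j)\big|\ \Big|\ \mathcal G_{s-1}\Big]\le CM^{-1/2}+\nu(|\alpha_s-\phi_s|)+C\nu(g_s|q_s-\bar q_s|).
$$
The analogous bound holds for $\dot a^j/w_s$. The two normalized variables in (L3) are therefore bounded by $C$ and have $\mathbf L_1$ norms at most $C\varepsilon_1$. So Lemma A.5 applies with $\varepsilon=\varepsilon_1^{1/2}$, and $\sum_s\bar q_s(\psi_s^2)=\mathcal V_t$.

**Conclusion.** By (4.1), the bounded random vector
$$
\mathbf r_s^j=\Big(\frac{B^{-1}\sum_b\operatorname{Re}r_s^{b,j}}{\sqrt{1+B^{-1}}},\ \frac{\operatorname{Im}r_s^{1,j}}{\sqrt2},\dots,\frac{\operatorname{Im}r_s^{B,j}}{\sqrt2}\Big)
$$
has second moment matrix $\mathrm{Id}_{B+1}$. In lexicographic order of $(s,j)$, the vectors $N^{-1/2}\mathbf r_s^j\tilde\psi_s(\xi_s^j)$ are martingale differences. Their conditional covariances sum to $\sum_sq_s(\tilde\psi_s^2)\,\mathrm{Id}_{B+1}$. Taking expectations and using (A.12) with the Cauchy–Schwarz inequality proves (i).

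Under the conditions of (ii), divide these vectors by $\mathcal V_t^{1/2}$. They are then bounded by $C(vN)^{-1/2}$. By (A.12), their summed conditional covariances converge to the identity in probability. Theorem B.2 and the Cramér–Wold device show that their sum converges to $\mathcal N(0,\mathrm{Id}_{B+1})$. The first bound in (A.12) and the continuous mapping theorem give the limit in (ii). The coverage statement is uniform because the limit holds along every admissible sequence. ∎

### A.4. Proof of Theorem 5.1

In Algorithm 2, the replicates affect neither the particles nor each other. Each can thus be analysed as a run with $B=1$, and the constants do not depend on $B$.

Here $q_s(y)=\phi^N_{s-1}(m_s(\cdot,y))\in[\sigma_-,\sigma_+]$, and the triples $(\xi^j_s,a^j,\dot a^j)$ are i.i.d. given $\mathcal G_{s-1}$. Given also $\xi_s^j=y$, the conditional mean of $\ell^j$ is
$$
\sum_i\frac{W^i_{s-1}m_s(\xi^i_{s-1},y)}{q_s(y)}\cdot\frac1{m_s(\xi^i_{s-1},y)}=\frac1{q_s(y)} .
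$$
Moreover, $a^j$ is the product of $\ell^j$ and a conditionally independent average with mean $\alpha_s(y)$. Both factors are averages of $M$ i.i.d. terms, bounded by $1/\sigma_-$ and $C\mathsf m$ respectively. The same holds for $\dot a^j/w_s$. This proves (P1)–(P3), and (P3) even holds for the conditional $\mathbf L_2$ norm. Proposition A.4 and Section A.2 therefore apply.

The bootstrap filter is itself covered by Proposition A.4, with $r\equiv1$, $h\equiv0$ and $a^j=g_s(\xi_s^j)$. Hence $\sup_y\|q_s(y)-\eta_s(y)\|_2\le CN^{-1/2}$ for $s\le t\le e^{cN}$, after decreasing $c$ if necessary.

Take $\bar q_s=\eta_s$ and $\varepsilon=N^{-1/2}+M^{-1/2}$. The last bound gives (L2), and (L1) follows from (A.1) and $\eta_s\ge\sigma_-$. Next,
$$
\Big|\frac{\alpha_s}{q_s}-\frac{\phi_s}{\eta_s}\Big|+\frac1{w_s}\Big|\frac{\dot\alpha_s}{q_s}-\frac{\dot\phi_s}{\eta_s}\Big|\le C\Big(|\alpha_s-\phi_s|+\frac{|\dot\alpha_s-\dot\phi_s|}{w_s}+g_s|q_s-\eta_s|\Big).
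$$
By (A.4), at each $y$ the right-hand side, restricted to $\mathsf E_{s-1}$, has $\mathbf L_2$ norm at most $Cg_s(y)N^{-1/2}$. Integrating its square against $q_s\le\sigma_+$ and using the $\mathbf L_2$ form of (P3) proves (L3). Lemma A.5 and the conclusion of Section A.3 now apply, with $\sum_s\eta_s(\psi_s^2)=\mathcal V_t^{\rm FFBS}$.

It remains to prove the last bound. By (A.12) and the Cauchy–Schwarz inequality,
$$
\mathbb E\Big|\mathcal V_t^N-\frac1{2B}\sum_b(\operatorname{Im}\Gamma^b)^2\Big|\le C\varepsilon\|w\|_t^2 .
$$
Let $U=N^{-1}\sum_{s,j}\tilde\psi_s(\xi_s^j)^2$, which is at most $C\|w\|_t^2$. Given $\mathcal F_t^N$, the variables $\operatorname{Im}\Gamma^b$ are i.i.d., with second moment $2U$ and fourth moment at most $CU^2$. Therefore
$$
\mathbb E\Big|\frac1{2B}\sum_b(\operatorname{Im}\Gamma^b)^2-U\Big|\le CB^{-1/2}\|w\|_t^2 .
$$
Finally, (B.1) gives $\mathbb E|U-\sum_sq_s(\tilde\psi_s^2)|\le CN^{-1/2}\|w\|_t^2$. The second bound in (A.12) completes the proof. ∎

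### A.5. Proof of Theorem 6.1

We use two priors that the procedure cannot distinguish, in the spirit of the moment matching method [22]. Split $[0,1/2]$ into $K=N+1$ equal cells. At each time, give every cell a label in $\{0,1\}$. Let $g_s$ equal $1$ plus the label on each cell, and $1$ on $(1/2,1]$. If $k_s$ labels equal one at time $s$, then
$$
S_t=\sum_{s=0}^t\Big(1-\frac K{2K+k_s}\Big).
$$
Under $\mathbb P_0$, the label vectors are independent over time and uniform among vectors of even parity. Under $\mathbb P_1$, they are independent and uniform among vectors of odd parity. Under either prior, any $N$ labels at a given time are independent fair bits. The output of a procedure with budget $N$ thus has the same law under both priors.

We use the identity $\sum_{k=0}^K(-1)^k\binom Kk(x+k)^{-1}=K!/\{x(x+1)\cdots(x+K)\}$. It gives $|\mathbb E_0S_t-\mathbb E_1S_t|=n\delta$, where
$$
\delta=2^{-N}\sum_{k=0}^K(-1)^k\binom Kk\frac K{2K+k}=2^{-K}\binom{3K}K^{-1}\ge16^{-K}.
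$$
An estimator has the same mean under both priors, so one of its two average biases is at least $n\delta/2$ in absolute value. This proves (i).

For (ii), note that $\delta\ge n^{-1/4}$. The terms of $S_t$ are independent and lie in $[1/2,2/3]$. Chebyshev's inequality gives, for $i=0,1$,
$$
\mathbb P_i\big(|S_t-\mathbb E_iS_t|>n\delta/4\big)\le(9n\delta^2)^{-1}\le(9\sqrt n)^{-1}.
$$
Under its common law, the interval therefore meets each of the two windows $\mathbb E_iS_t\pm n\delta/4$ with probability at least $1-\gamma-(9\sqrt n)^{-1}$. It meets both with probability at least $1-2\gamma-n^{-1/2}$. In that case its length is at least $n\delta/2\ge n^{3/4}/2$. Some sequence of potentials in the support of $\mathbb P_0$ satisfies the same probability bound. ∎

### A.6. Supporting results

Forgetting under local Doeblin conditions is well studied; see [20] and its references. We give a direct proof of the form used here.

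**Proof of Lemma A.1.**

*Normalizing constants.* First scale the potentials so that $\nu(g_s)=1$, and let $Z_s=\phi_{-1}L_{-1,s}1$. Put $\lambda=\sigma(1/4)/2$ and $\epsilon=\min\{1/4,\lambda/(2\sigma_+)\}$. Let $K_s$ be the sets given by (A3) for $\epsilon$. Let $K'_s$ be their intersections with the sets given for $1/4$, so that $\pi_s(K_s')\ge1/2$.

Set $z_s=Z_s\phi_s(K_s)$. We have $Z_{-1}=z_{-1}=1$ and $Z_s\le z_s+\lambda Z_{s-1}/2$. Hence
$$
Z_s\le\sum_{k=-1}^s(\lambda/2)^{s-k}z_k .
$$
For $k<s$, restricting to paths through $K_k,K'_{k+1},\dots,K'_s$ gives $z_s\ge\frac12\sigma(\epsilon)\lambda^{s-k-1}z_k$. Thus $Z_s\le Cz_s$, that is, $\phi_s(K_s)\ge c$. It follows that $\eta_{s+1}(g_{s+1})\ge\frac34\sigma(\epsilon)\phi_s(K_s)\ge c$ for all $s\ge-1$.

*Boundedness.* Now scale so that $\eta_s(g_s)=1$. Then $1/\sigma_+\le\nu(g_s)\le C$. For some $C_1\ge1$ we have $L_s(x,\cdot)\le C_1\pi_s$ and $\phi_s\le C_1\pi_s$. For any $\epsilon\le1/(2C_1)$, the sets in (A3) therefore satisfy
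$$
\phi_{s-1}(K_{s-1})\ge\tfrac12,\qquad L_s(x,\cdot)\ge\sigma_+^{-1}\sigma(\epsilon)\mathbb 1_{K_s}\pi_s\quad(x\in K_{s-1}). \tag{A.13}
$$
In particular, $\phi_s\ge(2\sigma_+)^{-1}\sigma(\epsilon)\mathbb 1_{K_s}\pi_s$. Taking $\epsilon=1/(2C_1)$ gives a constant $C_2$ such that
$$
|L_sf|_\infty\le C_1\pi_s(|f|)\le\tfrac12|f|_\infty+C_2\phi_s(|f|).
$$
Since $\phi_{s-1}(|L_sf|)\le\phi_s(|f|)$, iteration yields
$$
|L_{k,s}f|_\infty\le2^{k-s}|f|_\infty+2C_2\phi_s(|f|)\le C_3|f|_\infty,\qquad C_3=1+2C_2. \tag{A.14}
$$

*Contraction.* Let $f$ be real, with $|f|_\infty\le1$ and $\phi_s(f)=0$. Set $f_k=L_{k,s}f$ and $\theta=1/(8C_2)$. Suppose that $\phi_k(|f_k|)\ge\theta$. Since $\phi_k(f_k)=0$, both $\pi_k(f_k^+)$ and $\pi_k(f_k^-)$ are at least $\theta/(2C_1)$.

Use (A.13) with $\epsilon=\min\{1/(2C_1),\theta/(4C_1C_3)\}$. Then $\pi_k(\mathbb 1_{K_k}f_k^\pm)\ge\theta/(4C_1)$. Hence, on $K_{k-1}$,
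$$
L_kf_k^\pm\ge\theta':=\sigma(\epsilon)\theta/(4C_1\sigma_+).
$$
This gives $|f_{k-1}|\le L_k|f_k|-2\theta'\mathbb 1_{K_{k-1}}$, and so $\phi_{k-1}(|f_{k-1}|)\le\phi_k(|f_k|)-\theta'$.

After $\lceil1/\theta'\rceil$ backward steps we thus have $\phi_k(|f_k|)\le\theta$. After $\lceil\log_2(4C_3)\rceil$ further steps, (A.14) shows that the supremum norm is at most $1/2$. Repeating over blocks of this length proves the geometric bound. Complex $f$ are treated through their real and imaginary parts. ∎

**Proof of Lemma A.2.** With $\bar f=f-\phi_s(f)$, we have $\dot\phi_s(f)=\sum_{k=0}^s\phi_{k-1}\dot L_kL_{k,s}\bar f$. By Lemma A.1, this is at most $C\sum_k\rho^{s-k}w_k|f|_\infty\le C_*w_s|f|_\infty$ in modulus. The identity $S_s-S_{s-1}=\dot\phi_{s-1}(L_s1)+\phi_{s-1}(\dot L_s1)$ then gives $|S_s-S_{s-1}|\le Cw_s$.

After the replacement, let $f_k=\dot L_kH_k$, so that $|f_k|_\infty\le Cw_k$ and $\dot H_s=\sum_{k=s+1}^tL_{s,k-1}f_k$. Then
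$$
\dot H_s-\phi_s(\dot H_s)H_s=\sum_{k=s+1}^tL_{s,k-1}\big(f_k-\phi_{k-1}(f_k)H_{k-1}\big).
$$
Each function in parentheses is centred under $\phi_{k-1}$. By Lemma A.1, the sum is bounded by $Cw_s$. Finally, (A.1) gives $|\phi_s(\dot H_s)|=|\dot\phi_s(H_s)|\le Cw_s$. ∎

**Proof of Lemma A.3.** We work conditionally on $\mathcal G_{s-1}$. The triples are i.i.d. by construction. Write $a^j=\hat\alpha(\xi_s^j)/\hat q(\xi_s^j)$, where
$$
\hat\alpha(y)=\frac{g_s(y)}M\sum_km_s(\xi_{s-1}^{I_k},y)\frac{u_{s-1}^{I_k}}{p^{I_k}} .
$$
We have $\mathbb E\hat q(y)=q_s(y)$ and $\mathbb E\hat\alpha(y)=\alpha_s(y)$. Given the indices, $\xi_s^j$ has density $\hat q$. Hence $\mathbb E[a^jf(\xi_s^j)]=\alpha_s(f)$ for all bounded $f$, which is (P1).

Since $|u^i_{s-1}|\le\mathsf mp^i$, we have $|\hat\alpha|\le\mathsf mg_s\hat q$ and $|\alpha_s|\le\mathsf mg_sq_s$. The first inequality gives (P2). Moreover,
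$$
\mathbb E\big|a^j-\tfrac{\alpha_s}{q_s}(\xi^j_s)\big|=\int\mathbb E\big|\hat\alpha(y)-\hat q(y)\tfrac{\alpha_s(y)}{q_s(y)}\big|\,\nu(dy).
$$
The variable inside the last modulus is an average of $M$ i.i.d. centred terms, each bounded by $2\sigma_+\mathsf mg_s(y)$. Since $\nu(g_s)\le C$, (P3) follows.

The argument for $\dot a^j$ is the same, because $|\dot u^i_{s-1}|+|u^i_{s-1}||h_s|_\infty\le Cw_s\mathsf mp^i$. ∎

**Proof of Proposition A.4.** Let $\zeta_s=\mathsf A_s-\alpha_s$ and $\dot\zeta_s=\dot{\mathsf A}_s-\dot\alpha_s$. On $\mathsf E_{s-1}$ we have $\mathsf m\le B\Lambda$. By (P1), (P2) and (B.1),
$$
\|\mathbb 1_{\mathsf E_{s-1}}\zeta_s(f)\|_\star+w_s^{-1}\|\mathbb 1_{\mathsf E_{s-1}}\dot\zeta_s(f)\|_\star\le C|f|_\infty N^{-1/2}. \tag{A.15}
$$

*Step 1: the filter.* Since $e_s$ has mass zero, we may assume that $\phi_s(f)=0$. By (A.2), on $\mathsf E_s$ we have $\mathsf A_s(1)e_s(f)=e_{s-1}(L_sf)+\zeta_s(f)$. The function $L_sf$ is centred under $\phi_{s-1}$, so this identity can be iterated:
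$$
e_s(f)=\sum_{k=0}^s\frac{\zeta_k(L_{k,s}f)}{\mathsf A_k(1)\cdots\mathsf A_s(1)} .
$$
On $\mathsf E_s$, each factor in the denominator has modulus at least $\sqrt\rho$. By Lemma A.1 and (A.15), the $k$th term, restricted to $\mathsf E_s$, has $\|\cdot\|_\star$ norm at most $C\rho^{(s-k)/2}N^{-1/2}$. This proves the first half of (A.3).

The first half of (A.4) follows from $(\alpha_s-\phi_s)(y)=g_s(y)e_{s-1}(m_s(\cdot,y))$. Integrating in $y$ and adding (A.15) gives the first half of (A.5).

*Step 2: the weights $\dot u$.* Again let $\phi_s(f)=0$. By (A.1) and (A.2), on $\mathsf E_s$ we have $\dot e_s(f)=\dot e_{s-1}(L_sf)+\Xi_s(f)$, where
$$
\Xi_s(f)=e_{s-1}(\dot L_sf)+\dot\zeta_s(f)-\dot{\mathsf A}_s(1)e_s(f)-(\mathsf A_s(1)-1)\dot\mu_s(f).
$$
On $\mathsf E_s$, $|\dot{\mathsf A}_s(1)|\le Cw_s$ and $|\dot\mu_s(f)|\le\Lambda w_s|f|_\infty$. Step 1 and (A.15) then give $\|\mathbb 1_{\mathsf E_s}\Xi_s(f)\|_\star\le Cw_s|f|_\infty N^{-1/2}$.

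Iterating, $\dot e_s(f)=\sum_{k=0}^s\Xi_k(L_{k,s}f)$. Lemma A.1 and the bound $\sum_k\rho^{s-k}w_k\le Cw_s$ complete (A.3). The remaining halves of (A.4) and (A.5) follow as in Step 1, from
$$
(\dot\alpha_s-\dot\phi_s)(y)=g_s(y)\big\{\dot e_{s-1}(m_s(\cdot,y))+e_{s-1}(m_s(\cdot,y)h_s(\cdot,y))\big\}.
$$

*Step 3: the weights stay bounded.* We have $C_0B\Lambda/\sqrt M\le1/2$. By (P3), on $\mathsf E_{s-1}$,
$$
\mathbb E[|a^j|\mid\mathcal G_{s-1}]\le\tfrac32+\nu(|\alpha_s-\phi_s|),\qquad
\frac{\mathbb E[|\dot a^j|\mid\mathcal G_{s-1}]}{w_s}\le C_*+\tfrac12+\frac{\nu(|\dot\alpha_s-\dot\phi_s|)}{w_s}.
$$
By (A.4) and Minkowski's inequality, the last term in each bound, restricted to $\mathsf E_{s-1}$, has $\|\cdot\|_\star$ norm at most $CN^{-1/2}$.

Combine this with (B.1), (B.2) and (A.5). On $\mathsf E_{s-1}$, outside an event of probability at most $Ce^{-cN}$, every replicate satisfies
$$
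\frac1N\sum_j|a^j|\le2,\qquad\frac1N\sum_j|\dot a^j|\le(C_*+1)w_s,
$$
together with $|\mathsf A_s(1)-1|\le\epsilon_0$ and $|\mathsf A_s(H_s)-1|\le\epsilon_0$. Step 4 of the algorithm then gives
$$
|u_s|_1\le\frac4{0.9}\le5,\qquad|\dot u_s|_1\le(1+|u_s|_1)\frac{2(C_*+1)w_s}{0.9}\le14(C_*+1)w_s .
$$
So $\mathsf E_s$ occurs. Hence $\mathbb P(\mathsf E_{s-1}\setminus\mathsf E_s)\le Ce^{-cN}$, and a sum over $s\le t$ completes the proof. ∎

## Appendix B. Technical results

For a complex random variable, let $\|Z\|_\star=\sup_{p\ge1}p^{-1/2}\|Z\|_p$. This is a norm, and it inherits Minkowski's integral inequality from the $\mathbf L_p$ norms. The following facts are standard [23, Sections 2.5–2.6].

**Lemma B.1.** *Suppose that $Z^1,\dots,Z^N$ are independent and centred conditionally on some $\sigma$-field, and that they are bounded by a constant $K$. Then*
$$
\Big\|N^{-1}\sum_jZ^j\Big\|_\star\le CKN^{-1/2}. \tag{B.1}
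$$
*For any $Z$ and $x>0$,*
$$
\mathbb P(|Z|\ge x)\le2\exp(-cx^2/\|Z\|_\star^2). \tag{B.2}
$$
*Here $c$ and $C$ are absolute constants.*

**Theorem B.2** (a case of [24, Theorem 35.12]). *Consider a triangular array of real martingale differences, bounded by deterministic constants that tend to zero. If the row sums of the conditional variances converge in probability to a constant $\sigma^2>0$, then the row sums converge in law to $\mathcal N(0,\sigma^2)$.*
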